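\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\renewcommand{\pmod}[1]{\,(\textup{mod}\,#1)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Realp}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title[Trigonometric Sums and Sums of Roots]
{Omega Theorems for Trigonometric Sums and the Separation of Sums of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In work arising from two identities of Ramanujan, Berndt, Fassina, Kim, and Zaharescu made five conjectures on the oscillation of sums of products of $k$ trigonometric functions. We prove all five. For products of $k\geq4$ sines, we show that the oscillation exceeds the conjectured power of $x$ by a power of $\log x$. This holds for all rational parameters when $k$ is odd, and under a condition on the denominators when $k$ is even. The associated Dirichlet series are entire and their coefficients change sign, so Dirichlet's approximation theorem and the resonance method do not apply. We use instead a Diophantine theorem. Among the $k$th roots of the first $N$ terms of an arithmetic progression, there are $N^{2/3-o(1)}$ whose subset sums are at least $\exp(-N^{2/3}\log N)$ apart.
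\end{abstract}
\maketitle

\section{Introduction and main results}

Two Bessel series identities of Ramanujan \cite[p.~335]{lnb}, proved in \cite{bkz} and \cite{blz}, introduce a parameter into the \emph{Gauss circle problem} and the \emph{Dirichlet divisor problem}. They lead to sums such as
\begin{equation}\label{sines}
{\sum_{n_1\cdots n_k\leq x}}^{\!\!\!\prime}\ n_1\cdots n_k\,\sin(2\pi n_1a_1/q_1)\cdots\sin(2\pi n_ka_k/q_k),
\end{equation}
where the prime means that terms with $n_1\cdots n_k=x$ are halved. Berndt, Fassina, Kim, and Zaharescu \cite{bfkz} found upper bounds for these sums and left the lower bounds as conjectures. In particular, they conjectured that \eqref{sines}, divided by $x^{(3k-1)/(2k)}$, is unbounded above and below.

We first recall what is known about problems of this kind. As in \cite{bfkz}, the notation $f(x)=\Omega_{\pm}(h(x))$ means that
\begin{equation*}
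\varlimsup_{x\to\infty}\frac{f(x)}{h(x)}=+\infty\qquad\text{and}\qquad\varliminf_{x\to\infty}\frac{f(x)}{h(x)}=-\infty.
\end{equation*}
The error term attached to a Dirichlet series with a functional equation of degree $k$ behaves like
\begin{equation}\label{model}
x^{(k-1)/(2k)}\sum_{n=1}^{\infty}\frac{b(n)}{n^{(k+1)/(2k)}}\cos\big(\kappa(nx)^{1/k}+\omega\big),
\end{equation}
where $\kappa$ and $\omega$ are constants and $b(n)$ is the $n$th coefficient of the dual series.

If $b(n)\geq0$, one can make \eqref{model} large by bringing many of the numbers $\kappa(nx)^{1/k}$ close to multiples of $2\pi$. Dirichlet's approximation theorem does this without any information on the numbers $n^{1/k}$. Hardy \cite{hardy} thus gained a factor $(\log x)^{1/4}$ in the circle and divisor problems. Szeg\H{o} and Walfisz \cite{sw}, Berndt \cite{berndt}, and Hafner \cite{hafner} treated higher degrees, where the gain is $(\log x)^{(k-1)/(2k)}$, up to iterated logarithms. The refinements of Soundararajan \cite{sound}, Lamzouri \cite{lamzouri}, Karak and Mahatab \cite{km}, and Roy, Sahoo, and Vatwani \cite{rsv} also require $b(n)\geq0$.

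For \eqref{sines}, the dual series has no pole and $b(n)$ changes sign. The phases must now be steered to different targets, and this calls for lower bounds on linear forms in the numbers $n^{1/k}$. Taking norms gives a bound that is, in general, doubly exponentially small in the number of terms. For square roots, see \cite{bfms}, the recent sharpening \cite{afit}, and the ineffective bound in \cite{ehs}. Accordingly, the method of Corr\'adi and K\'atai \cite{ck}, developed by Joris \cite{joris}, Redmond \cite{redmond}, and Hafner and Ivi\'c \cite{hi}, gains a factor of the shape $\exp((\log\log x)^{c})$ with $c<\frac12$. This is smaller than every power of $\log x$. We know of no published theorem that gains a power of $\log x$ when the series and its dual are entire.

In this paper we obtain such a gain for $k\geq4$, by showing that a large subset of the numbers $n^{1/k}$ satisfies a nearly optimal separation bound. We also prove the conjectures of \cite{bfkz} for every $k\geq2$. The method does not give a power of $\log x$ when $k=2$ or $k=3$.

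\section{$\Omega$ Theorems for Trigonometric Sums}

Let $k\geq2$ and $g\in\{0,1\}$. For $1\leq j\leq k$, let $f_j$ be $\sin$ or $\cos$, and let $a_j$ and $q_j$ be coprime integers with $q_j\geq2$. If $f_j=\sin$, assume that $q_j\geq3$, since otherwise the sum below vanishes. Set
\begin{equation}\label{T}
\mathbb{T}(x):={\sum_{n_1\cdots n_k\leq x}}^{\!\!\!\prime}\ (n_1\cdots n_k)^g\prod_{j=1}^kf_j(2\pi n_ja_j/q_j)
\end{equation}
and
\begin{equation}\label{exponents}
\vartheta:=g+\frac{k-1}{2k},\qquad \alpha:=\frac{k+1}{2k}.
\end{equation}

Our principal theorem concerns products of sines.

\begin{theorem}\label{main}
Let $k\geq4$, and let $f_j=\sin$ for every $j$. Assume that
\begin{equation}\label{half}
\#\{j:q_j\in\mathcal{Q}\}\neq\tfrac12k\qquad\text{for every set $\mathcal{Q}$ of integers.}
\end{equation}
Then, for every $c<(k-3)/(4k)$,
\begin{equation*}
\mathbb{T}(x)=\Omega_{\pm}\big(x^{\vartheta}(\log x)^{c}\big).
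\end{equation*}
\end{theorem}

Condition \eqref{half} always holds when $k$ is odd. It also holds when more than half of the $q_j$ are equal. Theorem \ref{main} is deduced from Theorem \ref{general}, which applies to a general class of Dirichlet series and places large values of both signs in every interval $[X,X^{4/3}]$ with $X$ large.

The next theorem is weaker, but it has no exceptions.

\begin{theorem}\label{conj}
For every sum \eqref{T} and every $c<(k-1)/(2k)$,
\begin{equation*}
\mathbb{T}(x)=\Omega_{\pm}\big(x^{\vartheta}(\log\log x)^{c}\big).
\end{equation*}
In particular, Conjectures 7.2, 8.2, 9.2, 9.5, and 10.9 of \cite{bfkz} are true.
\end{theorem}

The proof of Theorem \ref{conj} uses only classical tools, and we have not tried to optimize its last factor. Theorem \ref{main} depends on the following Diophantine result.

\begin{definition}
Let $\delta>0$. A finite family of real numbers $\xi_n$ is \emph{$\delta$-dissociated} if $|\sum e_n\xi_n|\geq\delta$ for every nonzero vector $(e_n)$ with entries in $\{-1,0,1\}$. Equivalently, any two of its subset sums differ by at least $\delta$.
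\end{definition}

\begin{theorem}\label{sep}
Let $0<\nu<1$ and $0\leq\theta\leq1$. For every integer $N\geq N_0(\nu)$, there is a set $\B\subset\{1,\dots,N\}$ with
\begin{equation*}
|\B|\geq\frac{N^{2/3}}{(\log N)^4}
\end{equation*}
such that the numbers $(n+\theta)^{\nu}$, $n\in\B$, are $\exp(-N^{2/3}\log N)$-dissociated.
\end{theorem}

\begin{remark}
The $2^{|\B|}$ subset sums lie in an interval of length $2N^2$. Hence, for a set of this size, the quantity $N^{2/3}\log N$ is best possible up to a power of $\log N$.
\end{remark}

\section{Separation of sums of roots}

In this section we prove Theorem \ref{sep}. If no large dissociated set existed, the box principle would produce a function
\begin{equation*}
\sum_{a,b}e_{a,b}\,(au+b+\theta)^{\nu},\qquad e_{a,b}\in\{-1,0,1\},
\end{equation*}
that is extremely small at many integers $u$. Its nearest branch point makes this impossible. Using many slopes $a$ supplies about $N^{4/3}$ branch points while keeping $au+b\leq N$, and this accounts for the exponent $\frac23$.

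Constructing an auxiliary function by the box principle is the method of Thue and Siegel; see Fischler \cite{fischler} for a recent application to linear independence. Lemma \ref{zero} is in the spirit of the lower bound $\exp(-c\sqrt n)$ of Borwein, Erd\'elyi, and K\'os \cite{bek} for polynomials with bounded integer coefficients.

\subsection{A lower bound for the auxiliary function}

\begin{lemma}\label{zero}
For $0<\nu<1$, there is a constant $C=C(\nu)$ with the following property. Let $M\geq2$ and $M^{-1}\leq\eta\leq1$. Let $y_1<\dots<y_r$ be points of $[0,1]$ at least $\eta$ apart, and let $c_1,\dots,c_r$ be real numbers with $|c_1|\geq1$ and $\sum|c_v|\leq M$. Put
\begin{equation*}
\Lambda(x):=\sum_{v=1}^rc_v(x+y_v)^{\nu}.
\end{equation*}
If $Z$ is an integer with $Z\geq C\eta^{-1/2}\log M$, then
\begin{equation*}
H:=\max_{Z<u\leq2Z,\ u\in\mathbb{Z}}|\Lambda(u/Z)|\geq e^{-7Z}.
\end{equation*}
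\end{lemma}

\begin{proof}
Write
\begin{equation*}
\Phi(z):=\Lambda(z-y_1)=c_1z^{\nu}+\Psi(z).
\end{equation*}
With principal branches, $\Phi$ is analytic on $\mathbb{C}\setminus(-\infty,0]$. The function $\Psi$ is analytic for $|z|<\eta$, and $|\Psi(z)|\leq2M$ there.

We first find a point near $0$ at which $\Phi$ is not too small. Let $z_0=\eta/8$. For $m\geq2$, we have $|\binom{\nu}{m}|\geq\nu(1-\nu)/m^2$. Also, $z_0^{\nu}\geq1/(8M)$. Cauchy's inequality for $\Psi$ on the circle $|z-z_0|=4z_0$ gives
\begin{equation*}
\frac{z_0^m|\Phi^{(m)}(z_0)|}{m!}\geq\frac{\nu(1-\nu)}{8Mm^2}-\frac{2M}{4^m}\geq\frac{\nu(1-\nu)}{16Mm^2},
\end{equation*}
provided that $m=\lceil C_1\log M\rceil$ and $C_1=C_1(\nu)$ is large. By Cauchy's inequality for $\Phi$, there is a point $z_1$ with $|z_1-z_0|=z_0/2$ and
\begin{equation*}
|\Phi(z_1)|\geq\frac{\nu(1-\nu)}{2^m\cdot16Mm^2}\geq M^{-C_2},
\end{equation*}
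where $C_2=C_2(\nu)$. Set $w_0=\sqrt{z_1}$. Then
\begin{equation}\label{w0}
|w_0|\leq\tfrac12,\qquad \Realp w_0\geq\sqrt{\Realp z_1}\geq\tfrac14\sqrt{\eta}.
\end{equation}

The function $G(w):=\Phi(w^2)/(1+w)^2$ is analytic for $\Realp w>0$. It satisfies
\begin{equation}\label{G}
|G(w)|\leq M,\qquad |G(w_0)|\geq\tfrac49M^{-C_2}.
\end{equation}
For $Z<u\leq2Z$, let $w_u=\sqrt{u/Z+y_1}$. Then $1\leq w_u\leq\sqrt3$ and $|G(w_u)|\leq H$. Define the Blaschke products
\begin{equation*}
B(w):=\prod_{Z<v\leq2Z}\frac{w-w_v}{w+w_v},\qquad B_u(w):=\prod_{\substack{Z<v\leq 2Z\\ v\neq u}}\frac{w-w_v}{w+w_v}.
\end{equation*}
Since $(Z-1)!\geq(Z/e)^{Z-1}$,
\begin{equation*}
|B_u(w_u)|\geq\prod_{v\neq u}\frac{|u-v|}{12Z}\geq\frac{(Z-1)!}{(24Z)^{Z-1}}\geq e^{-5Z}.
\end{equation*}
Hence the function
\begin{equation*}
I(w):=\sum_{Z<u\leq2Z}G(w_u)\frac{B_u(w)}{B_u(w_u)}
\end{equation*}
is bounded by $He^{6Z}$ in the half-plane, and it agrees with $G$ at every $w_u$. We have $|B(w)|\to1$ at the boundary of the half-plane, including at infinity. The maximum principle, applied to $(G-I)/B$, therefore yields
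\begin{equation}\label{maxp}
|G(w_0)|\leq2He^{6Z}+M|B(w_0)|.
\end{equation}

By \eqref{w0}, $|w_0+w_u|\leq\frac32w_u$, and so
\begin{equation*}
\left|\frac{w_0-w_u}{w_0+w_u}\right|^2=1-\frac{4w_u\Realp w_0}{|w_0+w_u|^2}\leq1-\Realp w_0\leq1-\tfrac14\sqrt{\eta}.
\end{equation*}
Thus $|B(w_0)|\leq\exp(-Z\sqrt{\eta}/8)\leq M^{-C/8}$. If $C$ is large enough, \eqref{G} and \eqref{maxp} give
\begin{equation*}
H\geq\tfrac16M^{-C_2}e^{-6Z}\geq e^{-7Z}.\qedhere
\end{equation*}
\end{proof}

\subsection{Well-spaced branch points}

\begin{lemma}\label{fractions}
Let $P$ be sufficiently large, let $Z$ be a positive integer, and let $0\leq\theta\leq1$. There is a set $\V$ of integer pairs $(a,b)$, with $P<a\leq2P$ and $0\leq b<aZ$, such that
\begin{equation*}
|\V|\geq\frac{P^2Z}{4\log P}
\end{equation*}
and the numbers $(b+\theta)/a$, $(a,b)\in\V$, are at least $1/(8P^2)$ apart.
\end{lemma}

\begin{proof}
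Let $a$ run over the primes in $(P,2P]$. Their number lies between $P/(2\log P)$ and $P/2$. Discard $(a,b)$ if there are another such prime $a'$ and an integer $b'$ with
\begin{equation*}
|a'(b+\theta)-a(b'+\theta)|<\tfrac12.
\end{equation*}
For given $a$ and $a'$, this inequality determines the integer $a'b-ab'$, and hence it determines $b$ modulo $a$. So, for each $a$, at least $P/2$ residue classes survive, and each contains $Z$ values of $b$.

Let $\V$ consist of the surviving pairs. Two of the resulting fractions differ by at least $1/a$ if they have the same denominator $a$, and by at least $1/(2aa')$ if their denominators are $a\neq a'$.
\end{proof}

\subsection{The box principle}

\begin{proof}[Proof of Theorem \ref{sep}]
Put $\xi_n=(n+\theta)^{\nu}$ and $\delta=\exp(-N^{2/3}\log N)$. Let $\B\subset\{1,\dots,N\}$ be maximal subject to the numbers $\xi_j$, $j\in\B$, being $\delta$-dissociated. By maximality, for each $n\leq N$ there are $e(n,j)\in\{-1,0,1\}$ such that
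\begin{equation}\label{span}
\Big|\xi_n-\sum_{j\in\B}e(n,j)\xi_j\Big|<\delta.
\end{equation}
Take $\V$ from Lemma \ref{fractions}, with
\begin{equation*}
P=N^{1/3}(\log N)^{-3/4},\qquad Z=\big\lfloor\tfrac16N^{2/3}(\log N)^{3/4}\big\rfloor.
\end{equation*}
Then $|\V|\leq N^2$. If $(a,b)\in\V$ and $Z<u\leq2Z$, then $1\leq au+b\leq6PZ\leq N$.

To each subset $\mathcal{U}$ of $\V$, attach the $Z|\B|$ integers
\begin{equation*}
\sum_{(a,b)\in\mathcal{U}}e(au+b,j),\qquad Z<u\leq2Z,\quad j\in\B.
\end{equation*}
Each of them takes at most $2N^2+1\leq N^3$ values. We claim that different subsets receive different lists of integers. If not, then by \eqref{span} there are $e_{a,b}\in\{-1,0,1\}$, not all zero, such that
\begin{equation}\label{small}
\Big|\sum_{(a,b)\in\V}e_{a,b}(au+b+\theta)^{\nu}\Big|\leq N^2\delta<e^{-7Z},\qquad Z<u\leq2Z.
\end{equation}
The sum in \eqref{small} equals $\Lambda(u/Z)$, where
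\begin{equation*}
\Lambda(x)=\sum_{e_{a,b}\neq0}e_{a,b}(aZ)^{\nu}\Big(x+\frac{b+\theta}{aZ}\Big)^{\nu}.
\end{equation*}
This function has the form required in Lemma \ref{zero}, with $M=N^3$ and $\eta=1/(8P^2Z)$. The condition $Z\geq C\eta^{-1/2}\log M$ becomes
\begin{equation*}
Z\geq72C^2N^{2/3}(\log N)^{1/2},
\end{equation*}
which holds for large $N$. So \eqref{small} contradicts Lemma \ref{zero}, and the claim follows.

Consequently $2^{|\V|}\leq N^{3Z|\B|}$, and
\begin{equation*}
|\B|\geq\frac{|\V|\log2}{3Z\log N}\gg\frac{P^2}{(\log N)^2}=\frac{N^{2/3}}{(\log N)^{7/2}}.\qedhere
\end{equation*}
\end{proof}

\section{The Expansion of Chandrasekharan and Narasimhan}

We work with a special case of the functional equations of \cite{cn}; see also \cite[Section 6]{bfkz}.

\begin{definition}\label{def}
Let $k\geq2$ be an integer. Let $a(n)$ and $b(n)$ be real sequences, neither identically zero. Let $\lambda,\mu>0$, and let $\varpi\neq0$ and $h_1,\dots,h_k$ be real. Set
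\begin{equation*}
\varphi(s):=\sum_{n=1}^{\infty}\frac{a(n)}{(\lambda n)^s},\qquad\psi(s):=\varpi\sum_{n=1}^{\infty}\frac{b(n)}{(\mu n)^s},\qquad\gamma(s):=\prod_{j=1}^k\Gamma\Big(\frac{s+h_j}{2}\Big).
\end{equation*}
We call $(a,b)$ an \emph{entire pair of degree $k$} if both series converge absolutely in some half-plane, $\varphi$ continues to an entire function, and
\begin{equation*}
\gamma(s)\varphi(s)=\gamma(1-s)\psi(1-s).
\end{equation*}
The two sides are required to continue to a single function with finitely many poles, which tends to $0$ uniformly at the ends of every vertical strip.
\end{definition}

Fix such a pair and $g\in\{0,1\}$, and keep the notation \eqref{exponents}. Implied constants may depend on these data. Put
\begin{equation*}
A(x):={\sum_{n\leq x}}^{\prime}n^ga(n),\qquad A_{\rho}(x):=\frac{1}{\rho!}\sum_{n\leq x}n^ga(n)(x-n)^{\rho}.
\end{equation*}
The next theorem combines the identity for Riesz sums in \cite{cn} with the first term of the asymptotic expansion of its kernel. We apply these to $\varphi(s-g)$, whose functional equation relates $s$ to $1+2g-s$.

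\begin{theorem}\label{CN}\cite[Sections 3, 4]{cn}
Let $\rho$ be a sufficiently large integer. There are real constants $c_0\neq0$, $\kappa>0$, and $\omega_0$, and a polynomial $\Pi$ of degree at most $\rho$, such that, as $x\to\infty$,
\begin{equation*}
\frac{A_{\rho}(x)-\Pi(x)}{x^{\vartheta+\rho(1-1/k)}}=c_0\sum_{n=1}^{\infty}\frac{b(n)}{n^{\alpha+\rho/k}}\cos\big(\kappa(nx)^{1/k}+\omega_0\big)+O(x^{-1/k}).
\end{equation*}
The series converges absolutely.
\end{theorem}

Fix such a $\rho$. From now on,
\begin{equation*}
\xi_n:=n^{1/k},\qquad E(t):=t^{-k\vartheta}A(t^k).
\end{equation*}
Fix also a smooth even function $w\geq0$, supported in $[-1,1]$, with integral $1$. Let $\widehat{w}(y)=\int w(u)\cos(yu)\,du$.

\begin{lemma}\label{smooth}
There are real constants $c_1\neq0$ and $\omega$ such that, for $N\geq2$ and large $t$,
\begin{equation*}
\int_{-1}^1E(t+u/N)w(u)\,du=F(t)+O\big(N^{\rho}t^{-1/2}+N^{-1}\big),
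\end{equation*}
where
\begin{equation}\label{F}
F(t):=\sum_{m\leq N^{2k}}\beta_m\cos(\kappa\xi_mt+\omega),\qquad\beta_m:=c_1\frac{b(m)}{m^{\alpha}}\,\widehat{w}\Big(\frac{\kappa\xi_m}{N}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $W(y)=Nw(N(y-t))$. The integral equals $\int A(x)\Phi(x)\,dx$, where
\begin{equation*}
\Phi(x)=k^{-1}x^{-\vartheta-1+1/k}\,W(x^{1/k}).
\end{equation*}
The constant $\Pi^{(\rho)}$ contributes $O(t^{-k\vartheta})=O(t^{-1/2})$ to an integral against $\Phi$. After $\rho$ integrations by parts, our integral is therefore
\begin{equation*}
(-1)^{\rho}\int\big(A_{\rho}(x)-\Pi(x)\big)\Phi^{(\rho)}(x)\,dx+O(t^{-1/2}).
\end{equation*}
On the support of $\Phi$,
\begin{equation*}
\Phi^{(\rho)}(x)=k^{-\rho-1}x^{-\vartheta-(\rho+1)(1-1/k)}\big\{W^{(\rho)}(x^{1/k})+O(N^{\rho}/t)\big\}.
\end{equation*}
Insert Theorem \ref{CN} and set $x=y^k$. Up to $O(N^{\rho}t^{-1/2})$, we obtain
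\begin{equation*}
\frac{(-1)^{\rho}c_0}{k^{\rho}}\sum_{m=1}^{\infty}\frac{b(m)}{m^{\alpha+\rho/k}}\int W^{(\rho)}(y)\cos(\kappa\xi_my+\omega_0)\,dy.
\end{equation*}
Integrating by parts $\rho$ times in each term gives $\sum_{m\geq1}\beta_m\cos(\kappa\xi_mt+\omega)$, with $c_1=c_0(\kappa/k)^{\rho}$ and $\omega=\omega_0+\rho\pi/2$.

If $m>N^{2k}$, then $\xi_m/N\geq m^{1/(2k)}$. Since $b(m)$ grows at most polynomially and $\widehat{w}$ decays rapidly, these terms contribute $O(N^{-1})$.
\end{proof}

We next convert a dissociated set into large values of $A(x)$. The frequencies outside the set need not be well separated from long combinations of those inside it. We suppress their effect by using a Riesz product with a small parameter, a device from the theory of Sidon sets; compare Drury \cite{drury}.

\begin{lemma}\label{riesz}
Let $\epsilon>0$, let $N$ be sufficiently large in terms of $\epsilon$, and let $L\geq N^{1/4}$. Let $\B$ be a set of positive integers not exceeding $N$. Assume that the numbers $\xi_n$, $n\in\B$, are $e^{-L}$-dissociated, and that no quotient of two of them is rational. Then, for each choice of sign, there is an $x\in[e^{3kL},e^{4kL}]$ with
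\begin{equation*}
\pm\frac{A(x)}{x^{\vartheta}}\geq N^{-\epsilon}\sum_{n\in\B}\frac{|b(n)|}{n^{\alpha}}-1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T=e^{3L}$, and write
\begin{equation*}
\langle f\rangle:=\frac1T\int_{-T}^T\Big(1-\frac{|u|}{T}\Big)f(u)\,du,\qquad K(y):=\langle e^{i\kappa yu}\rangle=\left(\frac{\sin(\kappa Ty/2)}{\kappa Ty/2}\right)^2.
\end{equation*}
For $\mathbf{e}\in\{-1,0,1\}^{\B}$, put $\xi(\mathbf{e})=\sum e_n\xi_n$ and $|\mathbf{e}|=\sum|e_n|$. The subset sums of the $\xi_n$ lie in $[0,N^2]$ and are $e^{-L}$ apart. Hence
\begin{equation*}
\sum_{\mathbf{e}}2^{-|\mathbf{e}|}=2^{|\B|}\leq N^2e^L+1.
\end{equation*}
Since $K(y)\ll e^{-4L}$ for $|y|\geq e^{-L}$, it follows that, for every real $y$,
\begin{equation}\label{far}
\sum_{|\xi(\mathbf{e})-y|\geq e^{-L}}2^{-|\mathbf{e}|}K(\xi(\mathbf{e})-y)\ll e^{-L}.
\end{equation}

Set $\tau=N^{-\epsilon/2}$ and $\sigma_n=\pm\sgn\beta_n$, with the chosen sign. Consider the non-negative functions
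\begin{align*}
R(u)&:=\prod_{n\in\B}\big\{1+\tau\sigma_n\cos(\kappa\xi_n(3T+u)+\omega)\big\},\\
R_1(u)&:=\prod_{n\in\B}\big\{1+\cos(\kappa\xi_nu)\big\}=\sum_{\mathbf{e}}2^{-|\mathbf{e}|}e^{i\kappa\xi(\mathbf{e})u}.
\end{align*}
In the corresponding expansion of $R$, the coefficient indexed by $\mathbf{e}$ has modulus at most $(\tau/2)^{|\mathbf{e}|}$. By \eqref{far} with $y=0$, both $\langle R\rangle$ and $\langle R_1\rangle$ equal $1+O(e^{-L})$. Because $R_1\geq0$, we also have, for every real $y$,
\begin{equation}\label{all}
\sum_{\mathbf{e}}2^{-|\mathbf{e}|}K(\xi(\mathbf{e})-y)=\langle R_1(u)e^{-i\kappa yu}\rangle\leq\langle R_1\rangle\leq2.
\end{equation}

Fix a positive integer $J$. We claim that, for $m\leq N^{2k}$,
\begin{equation}\label{coefficient}
\big\langle R(u)e^{-i(\kappa\xi_m(3T+u)+\omega)}\big\rangle=\tfrac12\tau\sigma_m\mathbf{1}_{\B}(m)+O(\tau^J+e^{-L}).
\end{equation}
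By \eqref{all}, the terms of $R$ with $|\mathbf{e}|>J$ contribute at most $2\tau^J$.

Suppose that $|\mathbf{e}|\leq J$. By Besicovitch's theorem \cite{besicovitch}, positive $k$th roots of integers with pairwise irrational quotients are linearly independent over $\mathbb{Q}$. So $\xi(\mathbf{e})=\xi_m$ only when $m\in\B$, $e_m=1$, and all other $e_n$ vanish. This gives the main term in \eqref{coefficient}. In every other case, $\xi(\mathbf{e})-\xi_m$ is a nonzero algebraic integer of degree at most $k^{J+1}$, whose conjugates have modulus at most $(J+1)N^2$. Taking its norm, we find that, for large $N$,
\begin{equation*}
|\xi(\mathbf{e})-\xi_m|\geq\big((J+1)N^2\big)^{-k^{J+1}}\geq e^{-L}.
\end{equation*}
These terms are covered by \eqref{far}, and \eqref{coefficient} follows.

There is a constant $C_0$ with $\sum_{m\leq N^{2k}}|\beta_m|\leq N^{C_0}$. Choose $J>2C_0/\epsilon$. Then \eqref{F} and \eqref{coefficient} give
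\begin{equation*}
\langle\pm F(3T+u)R(u)\rangle=\tfrac12\tau\sum_{n\in\B}|\beta_n|+o(1)
\end{equation*}
as $N\to\infty$. Since $R\geq0$ and $\langle R\rangle\to1$, some $t\in[2T,4T]$ satisfies
\begin{equation*}
\pm F(t)\geq\tfrac13\tau\sum_{n\in\B}|\beta_n|-o(1).
\end{equation*}
For $n\leq N$, we have $\widehat{w}(\kappa\xi_n/N)\geq\frac12$, so that $|\beta_n|\geq\frac12|c_1b(n)|n^{-\alpha}$. Finally, by Lemma \ref{smooth}, $F(t)$ differs by $o(1)$ from a weighted average of $E$ over $[t-1,t+1]$. Hence there is a $y$ in this interval with $\pm E(y)\geq\pm F(t)-o(1)$. Take $x=y^k$.
\end{proof}

\section{The Conjectures of Berndt, Fassina, Kim, and Zaharescu}

In \cite{bfkz}, the sums are split into character sums, whose oscillations might cancel one another. We avoid this by using a functional equation for the whole sum.

Put $h_j=0$ if $f_j=\cos$ and $h_j=1$ if $f_j=\sin$. Let
\begin{equation*}
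b_j(n):=\mathbf{1}_{n\equiv a_j\pmod{q_j}}+(-1)^{h_j}\mathbf{1}_{n\equiv-a_j\pmod{q_j}}.
\end{equation*}
Hurwitz's formula \cite[Chapter 12]{apostol}, in symmetric form, states that
\begin{equation}\label{hurwitz}
\Gamma\Big(\frac{s+h_j}{2}\Big)\sum_{n=1}^{\infty}\frac{f_j(2\pi na_j/q_j)}{(\sqrt{\pi}\,n)^s}=\frac12\Gamma\Big(\frac{1-s+h_j}{2}\Big)\sum_{n=1}^{\infty}\frac{b_j(n)}{(\sqrt{\pi}\,n/q_j)^{1-s}},
\end{equation}
in the sense of analytic continuation. The series on the left continues to an entire function, because its coefficients are periodic with mean zero.

Let $a(n)$ be the Dirichlet convolution of the $k$ sequences $f_j(2\pi na_j/q_j)$, and let
\begin{equation}\label{b}
b(n):=\sum_{n_1\cdots n_k=n}b_1(n_1)\cdots b_k(n_k),\qquad Q:=q_1\cdots q_k.
\end{equation}
Multiplying the equations \eqref{hurwitz}, we see that $(a,b)$ is an entire pair of degree $k$, with $\lambda=\pi^{k/2}$, $\mu=\pi^{k/2}/Q$, and $\varpi=2^{-k}$. Moreover, $A(x)=\mathbb{T}(x)$, and each $b(n)$ is an integer.

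\begin{proof}[Proof of Theorem \ref{conj}]
None of the $b_j$ vanishes identically, so there is an $m_0$ with $b(m_0)\neq0$. If $\ell$ is a prime with $\ell\equiv1\pmod{Q}$ and $\ell\nmid m_0$, then \eqref{b} gives $b(m_0\ell)=kb(m_0)$. Let $\B$ consist of the numbers $m_0\ell\leq N$ of this form. By the prime number theorem for arithmetic progressions,
\begin{equation*}
\sum_{n\in\B}\frac{|b(n)|}{n^{\alpha}}\gg\frac{N^{(k-1)/(2k)}}{\log N}.
\end{equation*}

By Besicovitch's theorem, each $\xi(\mathbf{e})$ with $\mathbf{e}\neq0$ is a nonzero algebraic integer. Its degree is at most $k^{|\B|}$, and its conjugates have modulus at most $N^2$. Since $|\B|=o(N)$, the numbers $\xi_n$, $n\in\B$, are $e^{-L}$-dissociated with $L=e^N$, once $N$ is large. The points $x$ supplied by Lemma \ref{riesz} satisfy $\log\log x=N+O(1)$, and the $\Omega$ estimate follows.

Conjectures 7.2 and 8.2 of \cite{bfkz} are cases with $k=2$ and $g=0$. The other three are cases with $g=1$ in which every $f_j$ is $\sin$.
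\end{proof}

\section{Sums with a Product of Four or More Sines}

We have no control over which integers belong to the set in Theorem \ref{sep}. We therefore need $b(n)$ to be not too small for essentially all $n$.

\begin{theorem}\label{general}
Let $(a,b)$ be an entire pair of degree $k\geq4$, and let $Q$ be a positive integer. Assume that, for every $\epsilon>0$ and all sufficiently large $N$, each squarefree $n\leq N$ coprime to $Q$ has a multiple $mn$ with
\begin{equation}\label{hyp}
m\leq N^{\epsilon},\qquad|b(mn)|\geq N^{-\epsilon}.
\end{equation}
Let $c<(k-3)/(4k)$. Then, for all sufficiently large $X$, there are $x_+,x_-\in[X,X^{4/3}]$ with
\begin{equation*}
A(x_+)\geq x_+^{\vartheta}(\log x_+)^{c},\qquad A(x_-)\leq-x_-^{\vartheta}(\log x_-)^{c}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\epsilon>0$ be small, and set
\begin{equation*}
L=\frac{\log X}{3k},\qquad N_0=\lfloor L^{3/2-\epsilon}\rfloor,\qquad N_1=QN_0+1.
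\end{equation*}
Apply Theorem \ref{sep} to $N_0$, with $\nu=1/k$ and $\theta=1/Q$. Replace each element $n$ of the resulting set by $Qn+1$. For large $X$, we obtain a set $\B_0\subset[1,N_1]$ of integers coprime to $Q$, whose $k$th roots are $N_1e^{-L}$-dissociated, and for which
\begin{equation*}
\sum_{n\in\B_0}n^{-\alpha}\gg N_1^{2/3-\alpha-\epsilon}.
\end{equation*}

Each element of $\B_0$ is uniquely a product $dn$, with $d$ squarefull, $n$ squarefree, and $(d,n)=1$. Since $\alpha>\frac12$, the sum of $d^{-\alpha}$ over all squarefull $d$ converges. Hence, for some $d\leq N_1$, the set $\B_1$ of corresponding cofactors $n$ satisfies
\begin{equation*}
\sum_{n\in\B_1}n^{-\alpha}\gg N_1^{2/3-\alpha-\epsilon}.
\end{equation*}
The $k$th roots of the elements of $\B_1$ are $e^{-L}$-dissociated.

Assign to each $n\in\B_1$ a multiplier $m$ as in \eqref{hyp}, with $N_1$ in place of $N$. There are at most $N_1^{\epsilon}$ possible multipliers. So, for one of them, the set $\B$ of products $mn$ with that multiplier satisfies
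\begin{equation*}
\sum_{n\in\B}\frac{|b(n)|}{n^{\alpha}}\gg N_1^{2/3-\alpha-4\epsilon}.
\end{equation*}
The $k$th roots of the elements of $\B$ are still $e^{-L}$-dissociated. Their quotients are irrational, because the elements of $\B_1$ are squarefree.

Lemma \ref{riesz}, with $N=N_1^{1+\epsilon}$, now gives points $x_{\pm}\in[X,X^{4/3}]$ with
\begin{equation*}
\pm A(x_{\pm})\,x_{\pm}^{-\vartheta}\gg N_1^{2/3-\alpha-6\epsilon}.
\end{equation*}
Here we used $\alpha<\frac23$, which holds because $k\geq4$. Since
\begin{equation*}
\frac32\Big(\frac23-\alpha\Big)=\frac{k-3}{4k},
\end{equation*}
the theorem follows on taking $\epsilon$ small enough.
\end{proof}

For example, let $\chi$ be a real primitive non-principal character. Then \eqref{hyp} holds with $m=1$ for $L(s,\chi)^k$. By Deligne's bound, it also holds for $L(s,f)L(s,\chi)^3$, where $f$ is a holomorphic Hecke cusp form of level $1$. For the sine sums we use the following lemma.

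\begin{lemma}\label{nonzero}
Suppose that every $f_j$ is $\sin$ and that \eqref{half} holds. Define $b(n)$ and $Q$ by \eqref{b}. There is a constant $C$ such that, for large $N$, each squarefree $n\leq N$ coprime to $Q$ has a multiple $mn$ with $m\leq(\log N)^C$ and $b(mn)\neq0$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}=(\mathbb{Z}/Q\mathbb{Z})^{\times}$. Let $X_j$ be the set of odd characters modulo $q_j$, which we also regard as characters of $\mathcal{G}$. By orthogonality,
\begin{equation*}
b_j(n)=\frac{2}{\phi(q_j)}\sum_{\chi\in X_j}\overline{\chi}(a_j)\chi(n).
\end{equation*}
Let $\Sigma$ be the set of distinct functions $\chi_1+\dots+\chi_k$ on $\mathcal{G}$, with $\chi_j\in X_j$. For squarefree $n$ coprime to $Q$,
\begin{equation}\label{decomp}
b(n)=\sum_{\sigma\in\Sigma}c_{\sigma}\prod_{\ell\mid n}\sigma(\ell),\qquad c_{\sigma}:=\sum_{\chi_1+\dots+\chi_k=\sigma}\ \prod_{j=1}^k\frac{2\overline{\chi}_j(a_j)}{\phi(q_j)},
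\end{equation}
where $\ell$ runs over primes.

Each $X_j$ contains a character whose order is a power of $2$, namely a suitable odd power of any of its elements. List the characters of $\mathcal{G}$ so that those of $2$-power order come first. Let $\chi_j^*$ be the earliest element of $X_j$, and put $\sigma_0=\chi_1^*+\dots+\chi_k^*$. Note that $\chi_j^*$ depends only on $q_j$.

We first show that $c_{\sigma_0}\neq0$. If $\chi_1+\dots+\chi_k=\sigma_0$, then the $\chi_j$ are a permutation of the $\chi_j^*$, by the linear independence of characters. No $\chi_j$ precedes $\chi_j^*$ in the list, so $\chi_j=\chi_j^*$ for every $j$. Thus the sum defining $c_{\sigma_0}$ has exactly one term.

Next, $\sigma_0$ vanishes nowhere. The values of the $\chi_j^*$ are powers of a primitive $2^v$th root of unity $\zeta$, for some $v\geq1$. The numbers $\zeta^i$, $0\leq i<2^{v-1}$, are linearly independent over $\mathbb{Q}$, and the remaining powers of $\zeta$ are their negatives. If $\sigma_0(y)=0$, then exactly $k/2$ of the values $\chi_j^*(y)$ would be among the former. Since $\chi_j^*$ depends only on $q_j$, this contradicts \eqref{half}.

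Now let $n\leq N$ be given, and put $\Sigma'=\Sigma\setminus\{\sigma_0\}$. The integer $n$ has $O(\log N)$ prime factors. By the prime number theorem for arithmetic progressions, we can therefore choose distinct primes $\ell_{\sigma}\leq(\log N)^2$, $\sigma\in\Sigma'$, with $\ell_{\sigma}\nmid nQ$ and $\sigma(\ell_{\sigma})\neq\sigma_0(\ell_{\sigma})$. By \eqref{decomp},
\begin{multline*}
\sum_{S\subset\Sigma'}b\Big(n\prod_{\sigma\in S}\ell_{\sigma}\Big)\prod_{\sigma\in\Sigma'\setminus S}\big(-\sigma(\ell_{\sigma})\big)
=\sum_{\sigma'\in\Sigma}c_{\sigma'}\prod_{\ell\mid n}\sigma'(\ell)\prod_{\sigma\in\Sigma'}\big(\sigma'(\ell_{\sigma})-\sigma(\ell_{\sigma})\big)\\
=c_{\sigma_0}\prod_{\ell\mid n}\sigma_0(\ell)\prod_{\sigma\in\Sigma'}\big(\sigma_0(\ell_{\sigma})-\sigma(\ell_{\sigma})\big)\neq0.
\end{multline*}
Hence one of the values of $b$ on the left is nonzero, and we may take $C=2|\Sigma|$.
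\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The numbers $b(n)$ are integers, so Lemma \ref{nonzero} gives \eqref{hyp}. Apply Theorem \ref{general} with an exponent strictly between $c$ and $(k-3)/(4k)$.
\end{proof}

As a special case, take $a_j/q_j=\frac14$ for every $j$. This is the weighted lattice point problem singled out in \cite{bfkz}. For $k\geq4$ and every $\epsilon>0$, we obtain
\begin{equation*}
{\sum_{\substack{n_1\cdots n_k\leq x\\ n_1,\dots,n_k\text{ odd}}}}^{\!\!\!\!\prime}\ (-1)^{(n_1\cdots n_k-1)/2}\,n_1\cdots n_k=\Omega_{\pm}\Big(x^{(3k-1)/(2k)}(\log x)^{(k-3)/(4k)-\epsilon}\Big).
\end{equation*}

By analogy with the divisor problem, we expect the true exponent of $\log x$ to be $(k-1)/(2k)$. If $\frac23$ could be replaced throughout Theorem \ref{sep} by numbers arbitrarily close to $1$, our proof would give every smaller exponent for all $k\geq2$, under \eqref{half}. Any number greater than $\frac34$ would give a power of $\log x$ for $k=2$.

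Removing \eqref{half} requires something different. If the $q_j$ are primes and \eqref{half} fails for $\mathcal{Q}$, let $\ell$ be any prime congruent to $-1$ modulo the $q_j$ in $\mathcal{Q}$ and to $1$ modulo the others. Then $b(n)=0$ whenever $\ell$ exactly divides $n$. The coefficients are thus supported on a set of density zero, and we do not know how to find large dissociated subsets of such a set.

\end{document}
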